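# A short proof that asymmetric lemon billiards are Bernoulli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Hasselblatt proved that certain asymmetric lemon billiards are Bernoulli, giving the first known strictly convex ergodic billiards. We give a short proof of a stronger theorem. Uniform hyperbolicity follows from a computation with one $2\times2$ matrix. No local ergodic theorem is used. Instead we show that invariant functions have bounded variation, and that hyperbolicity forces such functions to be constant.

## 1. Introduction

Let $0<\zeta<\pi/2$ and $R>r$. The *lemon table* $\mathbb L(r,R,\zeta)$ is an intersection of two discs of radii $r$ and $R$. Its boundary consists of an arc of angle $2\pi-2\zeta$ of the small circle and a minor arc of the large circle. Let $F$ be its billiard map, with the Liouville measure.

**Previous results.** The limiting table $R=\infty$ is ergodic by Bunimovich [B]. For finite $R$, ergodicity was observed numerically by Chen, Mohr, Zhang and Zhang [CMZZ]. Nonvanishing of the Lyapunov exponents for large $R$ was proved by Bunimovich, Zhang and Zhang [BZZ] for $\zeta<\pi/6$, and by Jin and Zhang [JZ] for all $\zeta<\pi/2$.

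Fan and Hasselblatt [FH2] proved that $F$ is Bernoulli if $\zeta\in(0,\arctan\frac13)$ satisfies a feasibility condition and $R>R_{\rm HF}(r,\zeta)$. Their threshold has no closed form and is at least $30000\,r/\sin^2\zeta$. To my knowledge theirs is the only proof, and it occupies two long papers. The first [FH1] derives uniform expansion from the cones of [JZ], by a case analysis and a comparison with the table $R=\infty$. The second adapts the local ergodic theorem of Del Magno and Markarian [DM] and verifies its four hypotheses.

**Theorem.** *For every $\zeta\in(0,\pi/2)$ there is $R_0(\zeta)$ such that the billiard map of $\mathbb L(r,R,\zeta)$ is Bernoulli whenever $R\ge rR_0(\zeta)$. For $\zeta\le\pi/5$ one can take $R_0(\zeta)=100/\sin\zeta$.*

The explicit case already contains every table covered by [FH2]. It is proved in Sections 2–5. Section 6 treats the remaining angles.

**What is new.** The theorem has no feasibility condition and allows every major arc. The proof has two simplifications.

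1. On the space of oriented lines, the derivative of the return map is a product of at most three shears. In one explicit continuous frame its entries have a common sign. This gives uniform hyperbolicity directly and replaces [JZ] and [FH1].
2. An elementary $O(\varepsilon)$ bound on the measure of points with short invariant manifolds shows that invariant sets have finite perimeter. A boundary of finite length cannot be stretched forever, so these sets are trivial. This replaces the local ergodic theorem, the analysis of singularity curves at their endpoints, and the passage from local to global ergodicity.

**What is borrowed.** Line coordinates are classical [T], and the cone technique is Wojtkowski's [W]. Using neighbouring reflections on the small circle to compensate for a grazing passage along the large one is an idea of [BZZ, JZ], and the sign pattern in Lemma 2 appears in [JZ]. Lemma 5 is a crude form of the tail bound of Sinai–Chernov [SC] and Liverani–Wojtkowski [LW]. Apart from textbook facts, we quote only the general Pesin theory stated in Section 4, on which [FH2] also relies.

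## 2. Lines and shears

Scale so that $r=1$, assume $R\ge100$, and put $w=\sin\zeta$. Positive constants $c,C,K$ depend only on the table.

Centre the small circle at the origin, with corners $A,B=(\mp w,-\cos\zeta)$. The large circle has centre $(0,b)$, where
$$b=\sqrt{R^2-w^2}-\cos\zeta\in(R-1,R).$$
Let $\Gamma_1$ and $\Gamma_R$ be the open boundary arcs above and below the chord $AB$. On each circle, measure angles counterclockwise from the lowest point. Then $\Gamma_1=(\zeta,2\pi-\zeta)$ and $\Gamma_R=(-Z,Z)$, where $R\sin Z=w$.

The phase space $M$ consists of the oriented lines meeting the interior of the table. The line $(\alpha,p)$ has direction $(\cos\alpha,\sin\alpha)$ and equation $z\cdot(-\sin\alpha,\cos\alpha)=p$. The map $F$ reflects a line at its forward endpoint. It is defined and smooth unless that endpoint is a corner. The Liouville measure is the area $d\alpha\,dp$. For tangent vectors we use the norm $|(\dot\alpha,\dot p)|=|\dot\alpha|+|\dot p|$.

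A line making angle $\psi\in(0,\pi)$ with the counterclockwise tangent of the unit circle has $p=-\cos\psi$. Reflection in that circle sends $(\alpha,p)$ to $(\alpha+2\psi,p)$. For the large circle, put $P=p-b\cos\alpha=-R\cos\theta$ with $\theta\in(0,\pi)$. Reflection sends $(\alpha,P)$ to $(\alpha+2\theta,P)$. Write
$$d=\sin\psi,\quad \Delta=R\sin\theta,\quad s=b|\sin\alpha|,\quad U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad L(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$
In their own coordinates the two reflections have derivatives $U(2/d)$ and $U(2/\Delta)$. The coordinate change $(\alpha,p)\mapsto(\alpha,P)$ has derivative $L(b\sin\alpha)$.

**The section.** Let $\Sigma_{\rm in}$ be the set of lines going from $\Gamma_1$ to $\Gamma_R$, and $\Sigma_{\rm out}$ the set going from $\Gamma_R$ to $\Gamma_1$. These lines cross the open chord $AB$ downwards and upwards, respectively. Both sets are open and connected; explicitly,
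$$\Sigma_{\rm out}=\{0<\alpha<\pi,\ \cos(\zeta+\alpha)<-p<\cos(\zeta-\alpha)\}.\tag{1}$$
Let $T$ be the first return map to $\Sigma=\Sigma_{\rm in}\cup\Sigma_{\rm out}$. It is injective, preserves area, and locally equals a power of $F$.

Every $x\in\Sigma$ returns unless it first hits a corner. Indeed, its successive collisions with one arc follow a rotation of the corresponding circle. This rotation orbit starts outside the closed arc, where $x$ enters the disc, so by recurrence it leaves the arc again. An orbit that stays on one arc forever has $\psi$ or $\theta$ in $\pi\mathbb Q$. Hence almost every orbit meets $\Sigma_{\rm in}$.

There are two kinds of return.

* A *run* starts in $\Sigma_{\rm out}$ and has $m\ge1$ reflections on $\Gamma_1$. It preserves $d$, and $DT=U(2m/d)$.
* A *visit* starts in $\Sigma_{\rm in}$ and has $n\ge1$ reflections on $\Gamma_R$. It preserves $\Delta$. With $s=s(x)$, $s'=s(Tx)$ and $a=2n/\Delta$,
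$$DT=L(-s')U(a)L(-s)=\begin{pmatrix}1-as&a\\ g&1-as'\end{pmatrix},\qquad g=ass'-s-s'.\tag{2}$$

**The frame.** Define
$$h=\frac{1.6}{\max(\Delta,\,w/2)}\in\Big[\frac{1.6}{R},\frac{3.2}{w}\Big].$$
This function is uniformly continuous on $\Sigma$. Give a tangent vector $v=(\dot\alpha,\dot p)$ the coordinates
$$(\xi,\eta)=U(h)v\ \text{ on }\Sigma_{\rm out},\qquad(\xi,\eta)=U(-h)v\ \text{ on }\Sigma_{\rm in},$$
and put $Q(v)=\xi\eta$. In this frame, $DT$ has matrix
$$N=U(h)\,DT\,U(h)\ \text{ for a visit},\qquad U\big(2m/d-h(x)-h(Tx)\big)\ \text{ for a run}.\tag{3}$$

We use two symmetries, both preserving $d,\Delta,s,h$. The mirror symmetry of the table replaces $\theta$ by $\pi-\theta$. Time reversal $(\alpha,p)\mapsto(\alpha+\pi,-p)$ conjugates $F$ to $F^{-1}$, exchanges $\Sigma_{\rm in}$ and $\Sigma_{\rm out}$, and changes the sign of $Q$.

## 3. Uniform hyperbolicity

**Lemma 1.** *Let $x\in\Sigma_{\rm in}$.*

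1. *If its second collision is on $\Gamma_1$, then $\Delta\ge w/2$.*
2. *If its second collision is on $\Gamma_R$ or at a corner, then $s\ge0.98\max(\Delta,w/2)$. In particular $hs>1.56$.*
3. *If $x$ starts a visit with $n\ge2$, then $g\ge0.65\,ass'$.*

*Proof.* By mirror symmetry assume $\theta\le\pi/2$. Let $-\beta$ be the direction of $x$. Its billiard orbit in the full large disc has vertices $\Phi_j=(2j-1)\theta-\beta$, where $\Phi_0<-Z<\Phi_1<Z$. In particular $|\beta-Z|<\theta$.

(1) Here $\Phi_2>Z$, so $4\theta=\Phi_2-\Phi_0>2Z$. Hence $\Delta\ge R\sin(Z/2)\ge w/2$.

(2) Here $\Phi_2\le Z$, so $\theta<Z$. Also $\Phi_1=(\Phi_0+\Phi_2)/2<0$, which says $\beta>\theta$. Together with $|\beta-Z|<\theta$, this gives $\max(\theta,Z/2)<\beta<2Z<0.03$. Therefore
$$s=b\sin\beta\ge0.98R\beta\ge0.98\max(\Delta,w/2).$$

(3) By symmetry, the direction $\beta'$ of $Tx$ also satisfies $|\beta'-Z|<\theta$ and $s'\ge0.98R\beta'$. Since $\beta+\beta'=2n\theta$ and $|\beta-\beta'|<2\theta$, we have $\beta\beta'>(n^2-1)\theta^2\ge3\theta^2$. Thus
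$$\frac{s+s'}{ass'}=\frac{\Delta}{2n}\Big(\frac1s+\frac1{s'}\Big)\le\frac{\theta^2}{0.98\,\beta\beta'}<0.35.\qquad\square$$

**Lemma 2 (visits).** *There is $K$ such that, for every visit, the four entries of $N$ are nonzero, have the same sign, and have ratios at most $K$.*

*Proof.* Let $n=1$, with reflection at $\Phi\in(-Z,Z)$. Then $s=b\sin(\theta-\Phi)$ and $s'=b\sin(\theta+\Phi)$. We can therefore write
$$s=\Delta(\kappa-\tau),\qquad s'=\Delta(\kappa+\tau),\qquad \kappa=(b/R)\cos\Phi,$$
where $0.98\le\kappa\le b/R<1$ and $|\tau|<\kappa$. Put $q=\tau^2+\kappa(1-\kappa)$, so that $g=-2\Delta q$. Lemma 1(1) gives $h\Delta=1.6$, and multiplying out (3) yields
$$-N=\begin{pmatrix}2\kappa-1-2\tau+3.2q&h\,(4\kappa-3.25+3.2q)\\ 2\Delta q&2\kappa-1+2\tau+3.2q\end{pmatrix}.$$
Now $0.98(1-b/R)\le q\le1$ and $3.2q\ge3.2\tau^2\ge2|\tau|-\frac5{16}$. So all four entries lie between two positive constants.

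Let $n\ge2$. Then $g>0$, and (2) factors as $U(-as/g)L(g)U(-as'/g)$: both matrices have determinant $1$, the same diagonal, and lower left entry $g$. By Lemma 1 and time reversal,
$$\frac{as}{g}\le\frac1{0.65\,s'}\le0.99h,\qquad \frac{as'}{g}\le\frac1{0.65\,s}\le0.99h.$$
Hence
$$N=U(e')L(g)U(e)=\begin{pmatrix}1+e'g&e+e'+ee'g\\ g&1+eg\end{pmatrix}\qquad\text{with }e,e'\in[0.01h,h].$$
Also $g\ge0.65\cdot(4/\Delta)\cdot0.98\Delta\cdot0.49w>w$. So every entry lies between $cg$ and $Cg$. $\square$

The next lemma is the only place where we need more than $R\ge100$.

**Lemma 3 (runs).** *Assume $R\ge R_0(\zeta)$. Let $x\in\Sigma_{\rm out}$ make $m$ reflections on $\Gamma_1$ and then hit $\Gamma_R$ or a corner. Then $h(x)<2m/d$. If it hits $\Gamma_R$, then $h(x)+h(Tx)\le2m/d$.*

*Proof for $\zeta\le\pi/5$ and $R\ge100/w$.* By time reversal it suffices to show $h(x)\le m/d$. If $\Delta\ge1.6$, then $h\le1\le m/d$.

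Otherwise, assume $\theta\le\pi/2$ by mirror symmetry. Then
$$0<\alpha<\theta+Z\le\frac\pi2\cdot\frac{\Delta+w}{R}<\frac w{20},$$
and $|\psi-\zeta|<\alpha$ by (1). In the full unit disc, the orbit of $x$ has collisions at $\alpha+(2j-1)\psi$. For $1\le j\le4$ these lie in $(\zeta,7\zeta+8\alpha)\subset\Gamma_1$, so $m\ge4$. Since $d<1.05w$, we get $m/d>3.2/w\ge h$. $\square$

**Proposition 4.** *There is $\lambda>1$ such that the following statements, and their time reversals, hold.*

**(a)** *If $Q(v)\ge0$ and $T^j$ is defined at the base point, then $Q(DT^jv)\ge0$ and $|DT^jv|\ge c\lambda^j|v|$, for all $j\ge0$.*

**(b)** *A visit maps nonzero vectors with $Q\ge0$ to vectors with $1/K\le\xi/\eta\le K$.*

**(c)** *If $Tx=F^tx$ and $0\le i\le t$, then $|DF^iv|\le C(|v|+|DTv|)$ for every vector $v$ at $x$.*

**(d)** *For $j\ge1$, the subset of $\Sigma$ where $T^j$ is undefined is a countable union of smooth curves whose tangent vectors have $Q<0$.*

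*Proof.* (a) We may assume $\xi,\eta\ge0$. By (3) and Lemma 3, a run decreases neither $\xi$ nor $\eta$. For a visit, Lemma 2 and $\det N=1$ show that all entries of $N$ have modulus at least $1/K$. Hence
$$Q(DTv)=N_{11}N_{21}\xi^2+(1+2N_{12}N_{21})\xi\eta+N_{12}N_{22}\eta^2\ge Q(v)+K^{-2}(\xi+\eta)^2.$$
So $Q\ge c|v|^2$ after the first visit, and each further visit multiplies $Q$ by at least $1+4K^{-2}$. Runs and visits alternate, and $Q\le C|\cdot|^2$. This proves (a).

(b) This is immediate from Lemma 2.

(c) In the coordinates of the reflecting circle, $DF^iv$ is an affine function of $i$. Its norm is therefore largest at $i=0$ or $i=t$. The coordinate change $L(b\sin\alpha)$ and its inverse are bounded.

(d) By (a), preimages of vectors with $Q<0$ have $Q<0$, so it suffices to treat $j=1$. The set in question consists of pieces of preimages, under powers of $F$, of the pencils of lines ending at a corner. A corner lies on both circles, so along such a pencil $\dot p=-d\,\dot\alpha$ and $\dot P=-\Delta\dot\alpha$.

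Pulling back through $m$ reflections on $\Gamma_1$ gives the tangent vector $(-(2m+1)/d,\,1)$ on $\Sigma_{\rm out}$. It has $Q=h-(2m+1)/d<0$ by Lemma 3.

Pulling back through $n\ge1$ reflections on $\Gamma_R$ gives the tangent vector $(\dot\alpha,\dot p)=(1,\sigma)$ on $\Sigma_{\rm in}$, where $\sigma=s-\Delta/(2n+1)$. By Lemma 1(2), $\sigma\ge s-\Delta/3\ge0.65s$, and so $h\sigma>1$. Hence $Q=\sigma(1-h\sigma)<0$. $\square$

## 4. Invariant functions have bounded variation

Billiards bounded by finitely many circular arcs satisfy the hypotheses of Katok and Strelcyn [KS, Part V]. The return time to $\Sigma$ is integrable by Kac's lemma, so Proposition 4(a) shows that the Lyapunov exponents of $F$ are nonzero almost everywhere. We use the following standard consequences; see [DM] for a summary.

**(P1) Local manifolds** [KS, Part I]. Almost every $x$ is an interior point of a $C^1$ arc $V^u(x)$, depending measurably on $x$, on which all $F^{-t}$, $t\ge0$, are defined. The length of $F^{-t}V^u(x)$ tends to $0$. Put $W^u(x)=\bigcup_{t\ge0}F^tV^u(F^{-t}x)$, applying $F^t$ where it is defined. Reversing time gives $V^s$ and $W^s$.

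**(P2) Absolute continuity** [KS, Part II]. Let $Y\subset M$ be a null set. For almost every $x$, the set $Y\cap W^u(x)$ has zero length, and the points $y$ for which $W^s(y)$ meets $W^u(x)$ transversally at a point of $Y$ form a null set.

**(P3) Bernoulli property.** If every $F^k$, $k\ge1$, is ergodic, then $F$ is a K-automorphism [KS, Part II, Theorem 13.1], and hence Bernoulli [CH, OW].

These facts are usually stated in collision coordinates. They transfer to $(\alpha,p)$ because, over each arc, the coordinate change is a Lipschitz diffeomorphism.

**Lemma 5.** *There is a bounded measurable function $\delta\ge0$ on $\Sigma$ with*
$$\operatorname{area}\{\delta\le\varepsilon\}\le C\varepsilon\qquad(\varepsilon>0)\tag{4}$$
*and the following property. For almost every $x\in\Sigma_{\rm out}$ there are $C^1$ arcs $\gamma^u(x)\subset W^u(x)$ and $\gamma^s(x)\subset W^s(x)$ in $\Sigma_{\rm out}$, extending for length $\delta(x)$ on both sides of $x$. The tangents of $\gamma^u(x)$ satisfy $1/K\le\xi/\eta\le K$, and those of $\gamma^s(x)$ satisfy $Q\le0$.*

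*Proof.* The distance in the plane from a corner to the line $(\alpha,p)$ is a $1$-Lipschitz function of $(\alpha,p)$. The lines within $\varepsilon$ of a corner have area at most $8\pi\varepsilon$.

For $x\in\Sigma$ with $Tx=F^tx$, let $\rho(x)$ be the least distance from a corner to one of the lines $x,Fx,\dots,F^tx$. The orbit segments $\{x,\dots,F^{t-1}x\}$ are pairwise disjoint, and $F$ and $T$ preserve area. Hence $\operatorname{area}\{\rho\le\varepsilon\}\le16\pi\varepsilon$. For a small constant $c_0$, put
$$\delta(x)=c_0\inf_{i\in\mathbb Z}\lambda^{|i|}\rho(T^ix).$$
Summing a geometric series gives (4).

Within $\Sigma$, the tangents of any arc $V^u$ satisfy $Q\ge0$. Otherwise $Q<0$ on a subarc. No backward orbit from this subarc hits a corner, so all its points have the same backward itinerary. By Proposition 4(a) its length grows exponentially under $T^{-1}$, contradicting (P1).

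By Poincaré recurrence, for almost every $x$ there are $\varepsilon>0$ and arbitrarily large $j$ such that $V^u(T^{-j}x)$ extends within $\Sigma$ for length $\varepsilon$ on both sides of $T^{-j}x$. Grow a subarc $\gamma$ from $T^{-j}x$ along either side. Initially $T^j$ is defined on $\gamma$, with constant itinerary. As long as this holds and $\operatorname{length}(T^j\gamma)\le\delta(x)$, Proposition 4(a) gives
$$\operatorname{length}(T^{j-i}\gamma)\le C\lambda^{-i}\delta(x)\qquad(0\le i\le j).$$
By Proposition 4(c), for $1\le i\le j$ every $F$-iterate between $T^{j-i}\gamma$ and $T^{j-i+1}\gamma$ then has length at most
$$C'\lambda^{-i}\delta(x)\le\tfrac12\rho(T^{-i}x),$$
provided $c_0\le1/(2C')$. All the lines involved thus stay a definite distance from the corners, so no corner stops the growth of $\gamma$. Nor do we reach the end of $V^u$, since $C\lambda^{-j}\delta(x)<\varepsilon$ for large $j$. Therefore $T^j\gamma$ attains length $\delta(x)$.

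The two sides together form $\gamma^u(x)$, and Proposition 4(b) controls its tangents. The same construction in reversed time gives $\gamma^s(x)$, with $Q\le0$. $\square$

**Lemma 6.** *Let $k\ge1$, and let $f$ be a bounded real measurable function with $f\circ F^k=f$ almost everywhere. Then $f$ has bounded variation on $\Sigma$: its distributional partial derivatives are finite measures.*

*Proof.* By time reversal it suffices to work on $\Sigma_{\rm out}$. For a small constant $c_1$, call $x,y\in\Sigma_{\rm out}$ a *close pair* if
$$0<|x-y|<c_1\min(\delta(x),\delta(y)).$$

*Step 1: for a close pair, $\gamma^u(x)$ meets $\gamma^s(y)$ transversally.* On a ball of fixed small radius about $x$, the function $h$ takes values in some interval $[h_0,h_0+\frac1{2K}]$. Use the linear coordinates $(u,p)=(\alpha+h_0p,\,p)$, for which $\dot u=\xi-(h-h_0)\eta$. In this ball, $\gamma^u(x)$ is increasing, with $\frac1{2K}\le\dot u/\dot p\le K$, while $\gamma^s(y)$ has $\dot u\dot p\le0$.

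If $c_1$ is small, a subarc of $\gamma^u(x)$ of length at most $C|x-y|$ joins the lower left and upper right corners of a coordinate rectangle with $y$ in its interior. The arc $\gamma^s(y)$ is long enough to leave this rectangle in both directions. It leaves once through the top or left side, and once through the bottom or right side. So the two arcs cross, and their slopes differ.

*Step 2: $f(x)=f(y)$ for almost every close pair.* This is Hopf's argument. Let $\varphi$ be continuous with compact support, and let $\varphi^+,\varphi^-$ be the upper limits of its forward and backward Birkhoff averages under $F^k$. Then $\varphi^+$ is constant on each $W^s(y)$, and $\varphi^-$ is constant on each $W^u(x)$. The two functions agree outside a null set $Y$.

By (P2), for almost every close pair the intersection point $z$ from Step 1 lies outside $Y$. Hence
$$\varphi^+(x)=\varphi^-(x)=\varphi^-(z)=\varphi^+(z)=\varphi^+(y).$$
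The functions $\varphi^+$ are $L^1$-dense among $F^k$-invariant functions, so the claim passes to $f$.

*Step 3: difference quotients.* By Step 2, Fubini's theorem and (4), for almost every $e\in\mathbb R^2$,
$$\int_{\Sigma_{\rm out}\cap(\Sigma_{\rm out}-e)}|f(x+e)-f(x)|\,dx\le4\|f\|_\infty\operatorname{area}\{\delta\le|e|/c_1\}\le C\|f\|_\infty|e|.$$
By continuity of translations in $L^1$, the bound $C\|f\|_\infty|e|$ holds for every $e$. Letting $e\to0$ along an axis gives $|\int f\,\partial\varphi|\le C\|f\|_\infty\|\varphi\|_\infty$ for every test function $\varphi$ on $\Sigma_{\rm out}$ and either partial derivative. The Riesz representation theorem finishes the proof. $\square$

## 5. Invariant functions are constant

For a bounded function $f$ of bounded variation on $\Sigma$, write
$$(\partial_pf,-\partial_\alpha f)=v\,\nu_f,$$
where $\nu_f$ is a finite positive measure and $v$ is a Borel field of unit vectors. Equivalently,
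$$\int f\,d\omega=\int\omega(v)\,d\nu_f\tag{5}$$
for every smooth compactly supported $1$-form $\omega$. For the indicator of a smooth region, $\nu_f$ is length on the boundary and $v$ is the unit tangent. We need two consequences of (5).

**(B1)** *Let $G:\Omega\to\Omega'$ be an orientation-preserving diffeomorphism between open subsets of $\Sigma$. If $f,\tilde f$ have bounded variation and $f=\tilde f\circ G$ almost everywhere on $\Omega$, then*
$$\nu_{\tilde f}(\Omega')=\int_\Omega|DG\,v|\,d\nu_f.$$

Indeed, for $\omega$ supported in $\Omega'$ we have $\int\tilde f\,d\omega=\int f\,d(G^*\omega)=\int\omega(DG\,v)\,d\nu_f$. Since $G$ is injective, taking total variations gives the formula.

**(B2)** *If $S$ is a smooth curve, then $v$ is tangent to $S$ at $\nu_f$-almost every point of $S$.*

Locally $S=\{u=0\}$ with $du\ne0$. In (5) take $\omega=\varphi\,\chi(u/\varepsilon)\,du$, where $\varphi$ is a test function and $\chi$ is a bump function with $\chi(0)=1$. As $\varepsilon\to0$, the form $d\omega=\chi(u/\varepsilon)\,d\varphi\wedge du$ stays bounded and tends to $0$ off $S$. Hence $\int_S\varphi\,du(v)\,d\nu_f=0$ for every $\varphi$, which proves (B2).

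**Proof of the Theorem.** By (P3), it suffices to show that every bounded real $F^k$-invariant function $f$ is constant. The functions $f_t=f\circ F^{-t}$ depend only on $t$ modulo $k$. By Lemma 6 they all have bounded variation on $\Sigma$.

Let $v$ be the vector field associated with $f$, and put $E=\{x\in\Sigma:Q(v(x))\ge0\}$. By Proposition 4(d), the set where $T^j$ is undefined lies on countably many curves, and $v$ is not tangent to them at any point of $E$. So by (B2), $T^j$ is defined $\nu_f$-almost everywhere on $E$.

The domain of $T^j$ is a disjoint union of open sets $\Omega_t$ on which $T^j=F^t$. Their images are disjoint, and $f=f_t\circ F^t$ on $\Omega_t$. Proposition 4(a) and (B1) give
$$c\lambda^j\nu_f(E)\le\sum_t\int_{\Omega_t}|DF^tv|\,d\nu_f=\sum_t\nu_{f_t}(F^t\Omega_t)\le\sum_{i=0}^{k-1}\nu_{f_i}(\Sigma)<\infty.$$
Letting $j\to\infty$ shows that $\nu_f(E)=0$. By time reversal, $\nu_f\{Q(v)\le0\}=0$ as well. Thus $\nu_f=0$, and $f$ is almost everywhere constant on each of the connected sets $\Sigma_{\rm in}$ and $\Sigma_{\rm out}$.

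The same applies to each $f\circ F^i$. Call its two values $f^{\rm in}_i$ and $f^{\rm out}_i$. Visits with $n=1$ occur on a nonempty open set, near the axis of symmetry. So do visits with $n=2$, near the orbit reflecting at $-Z/2$ and $Z/2$. Therefore
$$f^{\rm in}_{i+1}=f^{\rm out}_i=f^{\rm in}_{i+2}\qquad(i\in\mathbb Z).$$
So $f$ takes a single value almost everywhere on $\bigcup_iF^i\Sigma_{\rm in}$, which has full measure. $\square$

This completes the proof for $\zeta\le\pi/5$, and in particular for all the tables of [FH2].

## 6. The remaining angles

It remains to prove Lemma 3 for a fixed $\zeta\in(0,\pi/2)$ and large $R$. Error terms refer to $R\to\infty$ and are uniform in $x$.

Call a line of $\Sigma$ *grazing* if $\Delta<4$. Non-grazing lines have $h\le0.4$, while $2m/d\ge2$. Using both symmetries, we may therefore assume that $x$ is grazing and $\theta\le\pi/2$. As before, $\alpha=O(1/R)$ and $\psi=\zeta+O(1/R)$, so $d=w+o(1)$. Since $3\zeta<2\pi-\zeta$, we have $m\ge2$.

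Recall that $h\le3.2/w$ everywhere. This gives $h(x)<2m/d$. It also gives the second assertion of the lemma in two cases:

* if $Tx$ is not grazing, then $h(x)+h(Tx)\le3.6/w<4/d$;
* if $m\ge4$, then $h(x)+h(Tx)\le6.4/w<8/d$.

Suppose finally that $Tx$ is grazing and $m\in\{2,3\}$. Both $x$ and $Tx$ are close to the line $AB$. They have the same $p=-\cos\zeta+o(1)$, so they have the same orientation. The total turning angle $2m\psi$ is therefore within $o(1)$ of a multiple of $2\pi$. For large $R$ this forces $m=3$ and $\zeta=\pi/3$.

In that case, by symmetry assume $s=s(x)\ge s'=s(Tx)$. The direction of $Tx$ is $\alpha-6(\zeta-\psi)$ modulo $2\pi$, so
$$s+s'=6R(\zeta-\psi)+o(1).$$
From $P=p-b\cos\alpha$ and the formula for $b$,
$$\cos\psi=\sqrt{R^2-\Delta^2}-\sqrt{b^2-s^2}=\cos\zeta+\frac{w^2-\Delta^2+s^2}{2R}+O(R^{-2}).$$
Consequently $2s\ge s+s'=3(w^2-\Delta^2+s^2)/w+o(1)$. Rearranging,
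$$\Delta^2\ge\tfrac89w^2+(s-w/3)^2-o(1).$$
Hence $h(x)<2/w$, and $h(x)+h(Tx)<5.2/w<6/d$. This proves Lemma 3, and the Theorem, for all $\zeta\in(0,\pi/2)$. $\square$
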